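\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{Diophantine approximation with two primes and one $k$-th power of a
prime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gambini, Languasco \& Zaccagnini on
the values of $\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k$ for $1<k\le3$.
We compare the given inequality with one so wide that the Prime Number
Theorem solves it. The comparison needs only upper bounds for exponential
sums, and no information on the density of the zeros of the zeta-function.
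\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the main result of Gambini, Languasco \&
Zaccagnini \cite{GLZ}. The problem is to approximate a given real number by
values of the form $\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k$ at primes, with
an error that is a negative power of the size of the variables. For $k=1$
this was achieved by Vaughan \cite{Vaughan1974}, whose exponent was later
improved, among others, by Harman \cite{Harman} and Matom\"aki
\cite{Matomaki}. Languasco \& Zaccagnini \cite{LZ} treated real
$k\in(1,4/3)$, and their introduction surveys the related literature. The
range and the exponent were then enlarged in \cite{GLZ}, as follows.

\begin{Theorem}
\label{main-thm}
Let $\lambda_1,\lambda_2,\lambda_3$ be non-zero real numbers among which both
signs occur, with $\lambda_1/\lambda_2$ irrational. Let $1<k\le3$,
$\omega\in\R$ and $\eps>0$. Then infinitely many triples of primes satisfy
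\[
  |\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k-\omega|
  \le\bigl(\max\{p_1,p_2,p_3^k\}\bigr)^{-\psi(k)+\eps},
\]
where
\[
  \psi(k)=
  \begin{cases}
    (3-2k)/(6k) & \text{if $1<k\le6/5$,}\\
    1/12        & \text{if $6/5<k\le2$,}\\
    (3-k)/(6k)  & \text{if $2<k<3$,}\\
    1/24        & \text{if $k=3$.}
  \end{cases}
\]
\end{Theorem}

Dimitrov \cite{Dimitrov} lists the exponents for $k=2$ and $k=3$ as the best
known. The proof in \cite{GLZ} uses the method of Davenport \& Heilbronn
\cite{DH} with four arcs. On the major arc the three exponential sums are
replaced by integrals; this rests on a bound for a generalized Selberg
integral, and hence on zero-density estimates. The minor arc is dissected
dyadically in five parameters.

We also work with Fourier integrals over the real line, but we never
approximate an exponential sum. From the weighted number of solutions we
subtract the corresponding quantity for a much wider inequality, which can be
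bounded from below by direct counting. The two kernels cancel at the origin,
and so Vinogradov's upper bound suffices on the major arc too. This removes
the Selberg integral, the singular integral and the intermediate arc. The rest
of the line is covered by one mean-square estimate, which we reduce to a
convergent series. There is no dyadic dissection and no trivial arc, and all
the values of $\psi(k)$ come from one application of H\"older's inequality.
As a by-product, the exponent improves for $9/8<k<2$: see the Remark in
section~\ref{sect:conclusion}.

Comparing a short range with a long one is a familiar device in the study of
primes in short intervals; see, for instance, Heath-Brown \cite{HB}.
Mean-square estimates like our Lemma~\ref{minor} go back to Br\"udern, Cook \&
Perelli \cite{BCP}, and the spacing and divisor argument in its proof is
Harman's \cite{Harman}, as in Lemma~12 of \cite{GLZ}. The choice of the
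second, fourth and eighth moments is that of \cite{GLZ}. Apart from the Prime
Number Theorem and elementary facts, we quote three results, all of which are
quoted in \cite{GLZ} as well: Vinogradov's bound in Vaughan's form, Hua's
inequality, and a counting theorem of Robert \& Sargos. They are stated in
section~\ref{sect:lemmas}.

\section{Outline of the proof}

Write $\psi=\psi(k)$, so that $0<\psi\le1/6$. It is enough to prove the
Theorem with $3\eps$ in place of $\eps$, for a fixed $\eps\in(0,\psi/3)$.
Implicit constants may depend on $k$, $\eps$, $\omega$ and the $\lambda_j$.
The letter $p$ is reserved for primes, and $e(\alpha)=e^{2\pi i\alpha}$.

By the hypothesis on the signs we can fix $u_1,u_2,u_3\in(0,1/8]$ with
$\lambda_1u_1+\lambda_2u_2+\lambda_3u_3=0$. Since $\lambda_1/\lambda_2$ is
irrational, there are coprime integers $b,q$, with $q$ as large as we please,
such that
\begin{equation}
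\label{convergent}
  |\lambda_1/\lambda_2-b/q|<q^{-2}.
\end{equation}
We always assume that $q$ is sufficiently large, and we put
\[
  X=q^3,\qquad L=\log X,\qquad N=\lfloor(u_3X)^{1/k}\rfloor,\qquad
  \eta=X^{-\psi+3\eps}.
\]
Our exponential sums are
\[
  S(\alpha)=\sum_{p\le X}\log p\ e(p\alpha),\qquad
  F(\alpha)=S(\lambda_1\alpha)S(\lambda_2\alpha),\qquad
  G(\alpha)=\sum_{N<p\le2N}e(\lambda_3p^k\alpha).
\]
For $h>0$ we use the Fej\'er kernel, normalized by $K_h(0)=1$:
\begin{equation}
\label{fejer}
  K_h(\alpha)=\Bigl(\frac{\sin\pi h\alpha}{\pi h\alpha}\Bigr)^2,
  \qquad
  h\int_\R K_h(\alpha)e(t\alpha)\,\dx\alpha=\max\Bigl\{0,1-\frac{|t|}h\Bigr\}.
\end{equation}
Writing $\Delta=\lambda_1p_1+\lambda_2p_2+\lambda_3p_3^k-\omega$, we set
\[
  \I(h)=\int_\R F(\alpha)G(\alpha)K_h(\alpha)e(-\omega\alpha)\,\dx\alpha
  =\frac1h\sum_{\substack{p_1,p_2\le X\\N<p_3\le2N}}
   \log p_1\log p_2\,\max\Bigl\{0,1-\frac{|\Delta|}h\Bigr\}.
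\]
If $\I(\eta)>0$, some triple in this sum has $|\Delta|<\eta$. It satisfies the
required inequality because $\max\{p_1,p_2,p_3^k\}\le X$. As $p_3>N$, letting
$q\to\infty$ gives infinitely many such triples.

We compare $\I(\eta)$ with $\I(H)$, where $H$ is the least integer multiple of
$\eta$ exceeding $XL^{-24}$. Let $W=K_\eta-K_H$. Since
$|\sin\ell x|\le\ell|\sin x|$ for positive integers $\ell$, we have
$K_H\le K_\eta\le1$, and therefore
\begin{equation}
\label{W}
  0\le W(\alpha)\le K_\eta(\alpha),\qquad
  W(\alpha)\le1-K_H(\alpha)\ll\min\{1,H|\alpha|\}.
\end{equation}
For every $k$, the major and minor arcs are
\[
  \M=[-X^{-2/3},X^{-2/3}],\qquad \m=\R\setminus\M.
\]
With $J(\mathfrak X)=\int_{\mathfrak X}|FG|\,W\,\dx\alpha$, we have
$|\I(\eta)-\I(H)|\le J(\M)+J(\m)$. Hence $\I(\eta)>0$, and with it the
Theorem, will follow from the three estimates
\begin{equation}
\label{goal}
  \I(H)\gg XNL^{-1},\qquad J(\M)\ll XNL^{-2},\qquad J(\m)\ll X^{1-\eps}N.
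\end{equation}

\section{Lemmas}
\label{sect:lemmas}

We need the Prime Number Theorem in its classical form
(\cite{Davenport}, Chapter~18): for every fixed $A>0$,
\begin{equation}
\label{PNT}
  \sum_{p\le x}\log p=x+O_A\bigl(x(\log x)^{-A}\bigr).
\end{equation}
The only other fact about primes that we use is Vinogradov's bound.

\begin{Lemma}[Vaughan \cite{Vaughan1997}, Theorem 3.1]
\label{vaughan}
If $(a,r)=1$, $1\le r\le X$ and $|\beta-a/r|\le r^{-2}$, then
$S(\beta)\ll(Xr^{-1/2}+X^{4/5}+X^{1/2}r^{1/2})L^4$.
\end{Lemma}

The following standard consequence (compare Lemma~8 of \cite{GLZ}) will serve
on both arcs. Put $Z=X^{5/6}L^5$.

\begin{Lemma}
\label{large}
Let $j\in\{1,2\}$ and suppose that $|S(\lambda_j\alpha)|>Z$. Then there are
integers $a_j$ and $r_j\ge1$ such that
\begin{equation}
\label{approx}
  r_j+X|r_j\lambda_j\alpha-a_j|
  \le\frac{2X^2L^9}{|S(\lambda_j\alpha)|^2}\le\frac{2X^{1/3}}L.
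\end{equation}
Moreover, $a_j=0$ if and only if $\alpha\in\M$.
\end{Lemma}

\begin{pf}
Let $Q=X^2L^9|S(\lambda_j\alpha)|^{-2}$, so that $1\le Q\le X^{1/3}/L$.
Dirichlet's theorem gives coprime $a_j,r_j$ with $1\le r_j\le X/Q$ and
$|r_j\lambda_j\alpha-a_j|\le Q/X$. By Lemma~\ref{vaughan},
\[
  \frac LQ=\frac{|S(\lambda_j\alpha)|^2}{X^2L^8}
  \ll\frac1{r_j}+X^{-2/5}+\frac{r_j}X\le\frac1{r_j}+\frac2Q.
\]
As $L$ is large, this forces $r_j\le Q$, and \eqref{approx} follows.
If $a_j=0$, then \eqref{approx} gives $\alpha\ll X^{-2/3}/L$, so
$\alpha\in\M$. If $\alpha\in\M$, it gives $a_j\ll X^{-1/3}$, so $a_j=0$.
\qed
\end{pf}

We take all our mean values over the whole line, where \eqref{fejer} turns
them directly into counting problems. Write
\[
  \dx\mu=\eta K_\eta(\alpha)\,\dx\alpha,\qquad
  M_s(h)=h\int_\R|G(\alpha)|^{2s}K_h(\alpha)\,\dx\alpha.
\]

\begin{Lemma}
\label{means}
We have $\int_\R|S(\lambda_j\alpha)|^2\,\dx\mu\ll XL$ for $j=1,2$, and
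$\int_\R|F|\,\dx\mu\ll XL$. For $h>0$,
\[
  M_1(h)\ll N+hN^2/X,\qquad M_2(h)\ll(N^2+hN^4/X)X^\eps.
\]
If $k=3$, then also $M_4(\eta)\ll N^5X^\eps$.
\end{Lemma}

\begin{pf}
Since $\eta<|\lambda_j|$, by \eqref{fejer} the first integral equals
$\sum_{p\le X}(\log p)^2\ll XL$. The bound for $F$ follows by the
Cauchy--Schwarz inequality. Again by \eqref{fejer}, $M_s(h)$ is at most the
number of solutions of
\[
  |n_1^k+\dots+n_s^k-n_{s+1}^k-\dots-n_{2s}^k|<h/|\lambda_3|
\]
in integers $n_i\in(N,2N]$. For $s=1$ it suffices to note that consecutive
$k$-th powers in this range differ by at least $N^{k-1}\gg X/N$. For $s=2$ we
use Theorem~2 of Robert \& Sargos \cite{RS}: for fixed real $k\ne0,1$ and any
$\delta>0$, the inequality $|n_1^k+n_2^k-n_3^k-n_4^k|\le\delta N^k$ has
$\ll(N^2+\delta N^4)N^\eps$ such solutions. For $s=4$, $k=3$ and
$h=\eta<|\lambda_3|$, we are counting solutions of
$n_1^3+\dots+n_4^3=n_5^3+\dots+n_8^3$. There are $\ll N^{5+\eps}$ of these, by
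Hua's inequality (\cite{Vaughan1997}, Lemma~2.5).
\qed
\end{pf}

\section{The major arc}

\subsection{Main term: lower bound for $\I(H)$}

Let $c>0$ be a small constant, and take any primes $p_2,p_3$ with
\[
  u_2X<p_2\le(1+c)u_2X,\qquad N<p_3\le(1+c)N.
\]
The number $x=(\omega-\lambda_2p_2-\lambda_3p_3^k)/\lambda_1$ equals
$(u_1+O(c))X$, so it lies in $[u_1X/2,2u_1X]$ if $c$ is small enough. Every
prime $p_1$ with $|p_1-x|\le H/(2|\lambda_1|)$ satisfies $p_1\le X$ and
$|\Delta|\le H/2$. By \eqref{PNT} with $A=25$, the sum of $\log p_1$ over
these primes is $\gg H$. Summing over $p_2$, with weight $\log p_2$, and over
$p_3$, we obtain $\I(H)\gg XN/L$.

\subsection{Bound for $J(\M)$}

Let $\alpha\in\M\setminus\{0\}$ and $j\in\{1,2\}$. Either
$|S(\lambda_j\alpha)|^2\le Z^2\le XL^{10}/|\alpha|$, or \eqref{approx} holds
with $a_j=0$ and gives $|S(\lambda_j\alpha)|^2\ll XL^9/|\alpha|$. Thus
$F(\alpha)\ll XL^{10}/|\alpha|$, and \eqref{W} yields
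\[
  \int_\M|F|^2W^2\,\dx\alpha
  \ll X^2L^{20}\int_\R\min\{\alpha^{-2},H^2\}\,\dx\alpha
  \ll X^2L^{20}H\ll X^3L^{-4}.
\]
For $h=X^{2/3}/2$ we have $K_h\gg1$ on $\M$. Also $N\gg X^{1/3}$, since
$k\le3$. Hence, by Lemma~\ref{means},
\[
  \int_\M|G|^2\,\dx\alpha\ll M_1(h)/h\ll NX^{-2/3}+N^2/X\ll N^2/X.
\]
The Cauchy--Schwarz inequality now gives $J(\M)\ll XNL^{-2}$.

\section{The minor arc}

The irrationality of $\lambda_1/\lambda_2$ enters only through the next
Lemma, in which the sum $G$ plays no part.

\begin{Lemma}
\label{minor}
We have $\int_\m|F|^2\,\dx\mu\ll X^{8/3+\eps}$.
\end{Lemma}

\begin{pf}
By Lemma~\ref{means}, the set where $|S(\lambda_1\alpha)|\le Z$ or
$|S(\lambda_2\alpha)|\le Z$ contributes $\ll Z^2XL=X^{8/3}L^{11}$. By
Lemma~\ref{large}, the rest of $\m$ is covered by the sets
\[
  E=E(a_1,r_1,a_2,r_2)=\{\alpha:\text{\eqref{approx} holds for $j=1,2$}\},
  \qquad a_1a_2\ne0,\quad r_1,r_2\ge1.
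\]

Consider one non-empty set $E$. By \eqref{approx} and the Cauchy--Schwarz
inequality,
\begin{equation}
\label{one-set}
  \int_E|F|^2\,\dx\alpha
  \ll X^4L^{18}\prod_{j=1}^2
  \Bigl(\int_\R\frac{\dx\alpha}{(r_j+X|r_j\lambda_j\alpha-a_j|)^2}\Bigr)^{1/2}
  \ll\frac{X^3L^{18}}{r_1r_2}.
\end{equation}
We attach to $E$ the non-zero integers $m=a_1r_2$ and $n=a_2r_1$. Since
$X^{1/3}=q$, for $\alpha\in E$ the inequalities \eqref{approx} give
\[
  |m-\lambda_1r_1r_2\alpha|\le\frac4{qL^2},\qquad
  |n-\lambda_2r_1r_2\alpha|\le\frac4{qL^2},
\]
and consequently
\begin{equation}
\label{mn}
  |n|\ll r_1r_2|\alpha|,\qquad
  \Bigl|n\frac{\lambda_1}{\lambda_2}-m\Bigr|<\frac1{4q}.
\end{equation}
Now $K_\eta(\alpha)\le\min\{1,|\eta\alpha|^{-2}\}\le|\eta\alpha|^{-1-\eps}$,
so on $E$ we have
$\eta K_\eta(\alpha)\ll r_1r_2(r_1r_2/\eta)^\eps|n|^{-1-\eps}$.
As $r_1r_2/\eta\le X^{2/3+1/6}=X^{5/6}$, it follows from \eqref{one-set} that
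\begin{equation}
\label{one-set-mu}
  \int_E|F|^2\,\dx\mu\ll X^{3+\eps}|n|^{-1-\eps}.
\end{equation}

It remains to sum over $E$. By \eqref{mn}, $n$ determines $m$, and
$m\ll|n|$. The divisors $r_1\mid n$ and $r_2\mid m$ then determine $E$. By the
divisor bound, each $n$ is therefore attached to $\ll|n|^{\eps/2}$ sets.
Next, let $\|\cdot\|$ denote the distance to the nearest integer. For integers
$1\le d\le q/2$, \eqref{convergent} gives
\[
  \|d\lambda_1/\lambda_2\|\ge\|db/q\|-dq^{-2}\ge1/(2q).
\]
Hence the integers $n$ with $\|n\lambda_1/\lambda_2\|<1/(4q)$, one of which is
$0$, are more than $q/2$ apart. The sum of \eqref{one-set-mu} over all $E$ is
thus
\[
  \ll X^{3+\eps}\sum_{\ell\ge1}(\ell q/2)^{-1-\eps/2}
  \ll X^{3+\eps}q^{-1}=X^{8/3+\eps},
\]
as required.
\qed
\end{pf}

\section{Conclusion}
\label{sect:conclusion}

Only the last estimate in \eqref{goal} is left. For $s\in\{1,2,4\}$,
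\eqref{W}, H\"older's inequality and Lemmas \ref{means} and \ref{minor} give
\[
  \eta J(\m)\le\int_\m|FG|\,\dx\mu
  \le\Bigl(\int_\R|F|\,\dx\mu\Bigr)^{1-\frac1s}
     \Bigl(\int_\m|F|^2\,\dx\mu\Bigr)^{\frac1{2s}}M_s(\eta)^{\frac1{2s}}
  \ll X^{1+\eps}NR_s,
\]
where $R_s=\bigl(X^{2/3}N^{-2s}M_s(\eta)\bigr)^{1/(2s)}$. Since
$N\asymp X^{1/k}$ and $\eta<1$, Lemma~\ref{means} shows that
\begin{align*}
  R_1&\ll X^{-(3-2k)/(6k)},\\
  R_2&\ll\bigl(X^{-(3-k)/(6k)}+\eta^{1/4}X^{-1/12}\bigr)X^\eps,\\
  R_4&\ll X^{-1/24+\eps}\qquad\text{if $k=3$.}
\end{align*}
We take $s=1$ for $k\le6/5$, $s=2$ for $6/5<k<3$, and $s=4$ for $k=3$. In each
case $R_s\ll X^{-\psi+\eps}$, so that
\[
  J(\m)\ll\eta^{-1}X^{1-\psi+2\eps}N=X^{1-\eps}N.
\]
This establishes \eqref{goal}, and Theorem~\ref{main-thm} is proved.

\medskip
\textbf{Remark}: we did not use the factor $\eta^{1/4}$ in the bound for
$R_2$, and before this section we only needed $0<\psi\le1/6$. For $1<k<3$ we
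may therefore run the proof with $s=2$ and
\[
  \psi=\min\{1/9,\ (3-k)/(6k)\}.
\]
Then $\eta^{1/4}X^{-1/12}\le X^{-\psi+3\eps/4}$, whence
$J(\m)\ll X^{1-\eps/4}N$, which is still sufficient. So the Theorem also holds
with this exponent, which exceeds $\psi(k)$ for $9/8<k<2$.

\end{document}
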